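\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ee{\varepsilon}
\newcommand\homega{\widehat{\omega}}
\newcommand\Sing{\mathrm{Sing}}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{The packing dimension of singular points on rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The singular points of $\RR^n$ form a set of packing codimension $n/(n+1)$. We show that non-degenerate submanifolds do not inherit this codimension, and we find the correct value for a class of rational varieties which includes the spheres of dimension at least two and the Veronese varieties of large degree in at least two variables. On such a variety, of dimension $k$, the singular points have packing dimension exactly $kn/(n+1)$. More generally, for $n\leq w\leq n+1/(2n)$, the points whose uniform exponent exceeds $w$ have packing dimension $kn/(w+1)$.
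\end{abstract}

{\footnotesize
\textbf{MSC~2020}: 11J13 (Primary), 11J83, 11H06, 28A80 (Secondary).

\textbf{Keywords}: uniform approximation, singular points, packing dimension, parametric geometry of numbers.}

\section{Introduction}

Let $n\geq 2$ and $\xi=(\xi_1,\dots,\xi_n)\in\RR^n$. Write $\norm{\cdot}$ for the Euclidean norm. We are concerned with the following problem.

\bigskip
\noindent\textbf{Problem $E_{w,\ee,X}$:} Given $w,\ee>0$ and $X\geq1$, find $v\in\ZZ^{n+1}\setminus\{0\}$ such that
\[
\norm{v}\leq X\quad\textrm{and}\quad |v_0+v_1\xi_1+\dots+v_n\xi_n|\leq \ee X^{-w}.
\]
Let $\Sing(w)$ be the set of points $\xi$ such that, for each $\ee>0$, this problem has a solution for all large $X$. The \textsl{uniform exponent} $\homega(\xi)$ is the supremum of the numbers $w$ with $\xi\in\Sing(w)$. It is at least $n$ by the box principle. The points of $\Sing(n)$ are called \textsl{singular}. We say that $\xi$ is \textsl{totally irrational} if $1,\xi_1,\dots,\xi_n$ are linearly independent over $\QQ$.

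Cheung \cite{Cheung} and Cheung and Chevallier \cite{CC} proved that $\Sing(n)$ has Hausdorff dimension $n^2/(n+1)$. Using parametric geometry of numbers, Das, Fishman, Simmons and Urba\'nski \cite{DFSU} obtained the same value for the packing dimension:
\begin{equation}
\label{ambient}
\dim_P\Sing(n)=n-\frac{n}{n+1}.
\end{equation}

Algebraic relations between the coordinates have a strong effect on uniform approximation. Roy \cite{Roy} found the largest uniform exponent of simultaneous approximation on the parabola, and Po\"els and Roy \cite{PR} found it on quadratic hypersurfaces. In \cite{Poels}, Po\"els showed that a refinement of that exponent has very different spectra on the parabola and in the plane, and asked for the dimension of its level sets in the plane. Much less is known about the \textsl{size} of the sets $\Sing(w)$ on a variety. Kleinbock, Moshchevitin and Weiss \cite{KMW} constructed uncountably many totally irrational singular points on connected analytic manifolds of dimension at least $2$ lying in no rational hyperplane; see \cite{KMWW} for polynomials in several variables. Upper bounds for the dimension are known on affine subspaces \cite{SY} and on certain fractals \cite{Khalil,AG}. We know of no earlier determination of the packing dimension on a non-degenerate submanifold of positive codimension. The purpose of this paper is to give one.

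\medskip
Let $2\leq k<n$, let $U\subset\RR^k$ be open and non-empty, and let $f_1,\dots,f_{n-k}$ be smooth functions on $U$. We put
\[
g(x)=(x,f_1(x),\dots,f_{n-k}(x)),\quad M=g(U),\quad \varphi_v(x)=v\cdot(1,g(x))\quad(v\in\RR^{n+1}).
\]
The manifold $M$ is \textsl{$\ell$-non-degenerate} if no $\varphi_v$ with $v\neq0$ vanishes at a point of $U$ together with all its derivatives of order $\leq\ell$. We consider two hypotheses.
\begin{itemize}
\item[(A)] At each point of $U$, no non-trivial linear combination of the Hessian forms of $f_1,\dots,f_{n-k}$ vanishes identically on a hyperplane of $\RR^k$.
\item[(B)] There are integers $\ell,D\geq1$ with $\binom{D+k}{k}\geq 50k^3\ell$ such that $M$ is $\ell$-non-degenerate and each polynomial of degree $\leq D$ is one of the functions $\varphi_v$.
\end{itemize}
Hypothesis (A) slightly strengthens the curvature condition of Dodson, Rynne and Vickers \cite{DRV}. Our main result is the following.

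\begin{Thm}
\label{main}
Suppose that the $f_i$ are rational functions with rational coefficients, and that \textup{(A)} or \textup{(B)} holds. Then, for $n\leq w\leq n+1/(2n)$, we have
\[
\dim_P\big(M\cap\Sing(w)\big)=\dim_P\{\xi\in M \textrm{ totally irrational}\;|\;\homega(\xi)>w\}=\frac{kn}{w+1}.
\]
In particular, the singular points of $M$ have packing dimension $kn/(n+1)$.
\end{Thm}

Thus the codimension of the singular points in $M$ is $k/(n+1)$, whereas \eqref{ambient} suggests $n/(n+1)$. This is an arithmetic phenomenon: by \eqref{ambient} and the slicing inequality for packing dimension \cite{Falconer94}, the codimension is at least $n/(n+1)$ on almost every translate of $M$. Taking for $g$ the list of non-constant monomials of degree $\leq D$, and $\ell=D$ in (B), we see that the codimension can be arbitrarily small.

\begin{Cor}
\label{veronese}
Let $k\geq2$ and $D\geq1$ be such that $N=\binom{D+k}{k}\geq50k^3D$. Consider the points $x\in\RR^k$ such that, for each $\ee>0$ and all large $X$, some non-zero integer polynomial $P$ of degree $\leq D$ and height $\leq X$ satisfies $|P(x)|\leq\ee X^{1-N}$. They form a set of packing dimension $k-k/N$.
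\end{Cor}

The paraboloid $(x,\norm{x}^2)$ satisfies (A). It is the image of the unit sphere, minus one point, by a projective transformation defined over $\QQ$. Such transformations preserve $\Sing(w)$, so we also get the following.

\begin{Cor}
For $n\geq3$ and $n\leq w\leq n+1/(2n)$, the unit sphere of $\RR^n$ meets $\Sing(w)$ in a set of packing dimension $n(n-1)/(w+1)$.
\end{Cor}

Theorem~\ref{main} is the conjunction of two inequalities, each valid under weaker assumptions.

\begin{Thm}
\label{lower}
Suppose that the $f_i$ are rational functions with rational coefficients and that $M$ lies in no hyperplane. For $n<w<n+1/(n-1)$, the totally irrational points $\xi\in M$ with $\homega(\xi)\geq w$ form a set of packing dimension at least $kn/(w+1)$.
\end{Thm}

\begin{Thm}
\label{upper}
Suppose that \textup{(A)} or \textup{(B)} holds. For $n\leq w\leq n+1/(2n)$, the set $M\cap\Sing(w)$ has packing dimension at most $kn/(w+1)$.
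\end{Thm}

Theorem~\ref{lower} is proved in Section~\ref{sec lower}. It combines Khintchine's method of moving from one rational hyperplane to another, as in \cite{KMW}, with very long stays near rational points. Widely separated scales were used to obtain lower bounds for packing dimensions in \cite{BCC,DFSU,Schleischitz}.

For Theorem~\ref{upper} we follow the method of integral inequalities of Eskin, Margulis and Mozes \cite{EMM} and of Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, with a height function of the type used by Benoist and Quint \cite{BQ}. On a submanifold, the usual inequalities fail for rational subspaces which are almost tangent to $M$. For affine subspaces, Shah and Yang \cite{SY} control this failure by a Diophantine exponent of the subspace. Here we control it by curvature, through a family of norms built from Taylor polynomials and depending on an additional parameter. This family is studied in Section~\ref{sec pgn}, and the proof is completed in Section~\ref{sec upper}. Section~\ref{sec final} lists the cases that remain open.

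\section{The exponent $\homega$ near a rational point}
\label{sec lower}

We write $|E|$ for the Lebesgue measure of $E$, and use $\ll$, $\gg$, $\asymp$ in the usual way. Recall that $\dim_PE$ is the infimum of $\sup_i\overline{\dim}_BE_i$ over the countable covers of $E$ by bounded sets $E_i$, where $\overline{\dim}_B$ is the upper box dimension \cite[Chapter~3]{Falconer}.

A function $\psi$ is \textsl{$(C,\alpha)$-good} on a ball $B$ if, for each ball $B'\subset B$ and each $\ee>0$, the subset of $B'$ where $|\psi|<\ee\sup_{B'}|\psi|$ has measure at most $C\ee^\alpha|B'|$. Polynomials of bounded degree are good with uniform constants \cite[\S3]{KM}. We use \cite[Theorem~5.2]{KM} in the following form.

\begin{Thm}[Kleinbock--Margulis, 1998]
\label{KM}
Let $B\subset\RR^k$ be a ball, let $\widetilde B$ be the concentric ball with radius $3^n$ times larger, and let $0<\rho\leq1/n$. Let $(|\cdot|_x)_{x\in\widetilde B}$ be a continuous family of Euclidean norms on $\RR^n$. Suppose that the covolume of each non-zero primitive subgroup of $\ZZ^n$ is a $(C,\alpha)$-good function on $\widetilde B$ whose supremum on $B$ is at least $\rho$. Then, for $0<\ee\leq\rho$, the set of $x\in B$ such that $|a|_x<\ee$ for some $a\in\ZZ^n\setminus\{0\}$ has measure $\ll(\ee/\rho)^\alpha|B|$. The implicit constant depends only on $k,n,C,\alpha$.
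\end{Thm}

Assume the hypotheses of Theorem~\ref{lower}. Let $T^j_x\subset\RR^n$ be the span of the derivatives of $g$ at $x$ of orders $1,\dots,j$. We may replace $U$ by a ball on which the dimensions of these spaces are constant and the denominators of the $f_i$ are bounded away from $0$. If $T^j_x=T^{j+1}_x$ on $U$, then this space does not depend on $x$, so it is $\RR^n$ because $M$ lies in no hyperplane. Since $\dim T^1_x=k\geq2$, we obtain
\begin{equation}
\label{osc}
\dim T_x^j\geq\min(n,j+1)\quad(j\geq1).
\end{equation}

\begin{Lem}
\label{sections}
Let $y\in U\cap\QQ^k$ and $1-1/n<\gamma<1$. For each small $\varrho>0$, with $H=\varrho^{-\gamma}$, the ball $B(y,\varrho)$ contains $\gg H^{nk}$ points $z$, at mutual distances at least $\varrho H^{-n}$, with the following property: there is $v\in\ZZ^{n+1}$ with
\[
\norm{v}\ll H,\quad \varphi_v(z)=0\quad\textrm{and}\quad\nabla\varphi_v(z)\neq0.
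\]
The implicit constants do not depend on $\varrho$.
\end{Lem}

\begin{proof}
Put $B=B(y,\varrho/2)$, $g_y(x)=g(x)-g(y)$ and
\[
|a|_x^2=H^{-2}\norm{a}^2+H^{2n-2}\varrho^{-2}\big(a\cdot g_y(x)\big)^2\quad(a\in\RR^n).
\]
Let $\Gamma\subset\ZZ^n$ be primitive of rank $l\geq1$, with covolume $A\geq1$ for $\norm{\cdot}$, and let $\pi$ be the orthogonal projection on its span. The covolume of $\Gamma$ for $|\cdot|_x$ is
\[
AH^{-l}\big(1+H^{2n}\varrho^{-2}\norm{\pi g_y(x)}^2\big)^{1/2}.
\]
Up to a factor $\asymp1$, this is the square root of a polynomial of bounded degree, so it is good with uniform constants. Let $j=\max(1,n-l)$. By \eqref{osc}, $\pi$ does not vanish on $T^j_y$. By compactness of the Grassmannian, it follows that $\sup_B\norm{\pi g_y}\gg\varrho^j$, uniformly in $\Gamma$. The supremum of the covolume is thus $\gg H^{n-l}\varrho^{j-1}\geq1$, since $(1-\gamma)(n-l)\leq1$.

By Theorem~\ref{KM}, the first minimum of $\ZZ^n$ for $|\cdot|_x$ is $\gg1$ for all $x$ in a subset of $B$ of measure at least $|B|/2$. Fix such an $x$. The covolume of $\ZZ^n$ is $\ll1$, so by Minkowski's second theorem its covering radius is at most a constant $R$. As $k\geq2$, there is a unit vector $a^*\in T^1_x$ orthogonal to $g_y(x)$. Write $a^*=\partial_ug(x)$, with $\norm{u}\leq1$, and choose $a\in\ZZ^n$ with $|a-2RHa^*|_x\leq R$. Then
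\[
\norm{a}\leq3RH,\quad a\cdot a^*\geq RH\quad\textrm{and}\quad|a\cdot g_y(x)|\leq R\varrho H^{1-n}.
\]
The function $t\mapsto a\cdot g_y(x+tu)$ has derivative at least $RH/2$ for $|t|\leq\varrho$. It therefore has a simple zero with $|t|\leq2\varrho H^{-n}$. After multiplication by a denominator of $g(y)$, the function $a\cdot g_y$ has the form $\varphi_v$ with $v$ integral and $\norm{v}\ll H$. So half of $B$ lies within distance $2\varrho H^{-n}$ of the set of suitable points $z$. A maximal $\varrho H^{-n}$-separated subset of that set has $\gg H^{nk}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For $x\in U$ and $X\geq1$, let $\psi_x(X)$ be the minimum of $|\varphi_v(x)|$ over the non-zero integer points $v$ with $\norm{v}\leq X$. We say that $x$ is \textsl{admissible on} an interval $I$ if $\sup_{X\in I}X^w\psi_x(X)<1$. For bounded $I$, this is an open condition on $x$. Choose $X_0$ so large that $\psi_y(X_0)=0$ for some $y\in U\cap\QQ^k$, and call $x$ \textsl{admissible} if it is admissible on $[X_0,\infty)$. Let $E$ be the closure in $U$ of the set of admissible rational points. It is not empty, and $\homega(g(x))\geq w$ for each $x\in E$. Note that if an admissible point is a zero of $\varphi_v$, with $v$ integral and non-zero, then all nearby zeros of $\varphi_v$ are admissible.

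We first claim that an admissible point $z$ belongs to $E$ if $\varphi_v(z)=0$ and $\nabla\varphi_v(z)\neq0$ for some integer point $v$. Say $\partial_1\varphi_v(z)\neq0$. By the implicit function theorem, there are zeros $z'$ of $\varphi_v$ arbitrarily close to $z$ with $z'_2\in\QQ$. They are admissible. The nearby rational points of the hyperplane $x_2=z'_2$ are then admissible as well, which proves the claim.

Now let $y$ be an admissible rational point and let $1-1/n<\gamma<1/(w-n+1)$. The box principle, applied to the numbers $a\cdot(g(x)-g(y))$ with $a\in\ZZ^n$, gives
\[
\psi_x(X)\ll\varrho X^{1-n}\quad\textrm{for $x\in B(y,\varrho)$ and $X\geq X_1$},
\]
where $X_1$ and the implicit constant do not depend on $\varrho$. Since $\varrho H^{w-n+1}\to0$, for any fixed $C$ and small $\varrho$ all points of $B(y,\varrho)$ are admissible on $[X_0,CH]$. The points given by Lemma~\ref{sections} are therefore admissible, and belong to $E$ by the claim.

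Hence each non-empty relatively open subset of $E$ has upper box dimension at least $nk\gamma/(1+n\gamma)$. Letting $\gamma$ tend to $1/(w-n+1)$ and applying Baire's theorem, we get $\dim_PE\geq kn/(w+1)$. This number exceeds $k-1$, because $w<n+1/(n-1)$. The zeros of the functions $\varphi_v$ with $v\in\ZZ^{n+1}\setminus\{0\}$ form a set of packing dimension at most $k-1$, so they may be removed from $E$.
\end{proof}

\section{Parametric geometry of numbers}
\label{sec pgn}

\subsection{The setting}

From now on we assume the hypotheses of Theorem~\ref{upper}. Under (A), the manifold $M$ is $2$-non-degenerate and we set $\ell=2$ and $h=k+1/2$. Under (B), we set $h=2k\ell$. We put
\[
d=n+1,\quad \eta=w-n\in\Big[0,\frac1{2n}\Big],\quad c=\frac{k(1+\eta)}{w+1}=k-\frac{kn}{w+1},
\]
and, for $0\leq r\leq d$,
\[
\nu_r=\frac{r}{d-h}\quad\textrm{and}\quad t_r=\frac1c\Big(\min(\nu_r,1)-\frac{r}{w+1}\Big).
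\]
The sequence $(t_r)$ is concave, with $t_0=0$, $t_d\geq0$ and $t_r>0$ for $0<r<d$. We have $d-h\geq3/2$ under (A) and $d\geq25k^2h$ under (B). In both cases, $\nu_r\leq r$ and $1\leq\nu_d\leq k+1$.

We fix a compact set $K\subset U$, and all points lie in a fixed compact neighbourhood of $K$ in $U$. We use a parameter $\tau\geq1$, and a parameter $q$ which is always large in terms of $\tau$. \textsl{Implicit constants depend only on $M$, $K$ and $w$.}

For a polynomial $P$, let $\norm{P}$ be the Euclidean norm of its coefficients and $P^{[j]}$ its homogeneous part of degree $j$. Given $x$ and $q$, we attach to $v\in\RR^d$ the rescaled Taylor polynomial and the Euclidean norm
\[
P_v(s)=e^q\sum_{|\beta|\leq\ell}\frac{\partial^\beta\varphi_v(x)}{\beta!}(e^{-q}s)^\beta,\qquad\norm{v}_{x,q}=\norm{P_v}.
\]
Let $V_j$ be the space of the $v$ for which $\varphi_v$ is a polynomial of degree $\leq j$. It has dimension $\binom{j+k}{k}$ for $j=1$, and for all $j\leq D$ under (B). For $j\leq\ell$ we have
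\begin{equation}
\label{sizes}
\norm{P_v^{[j]}}\ll e^{(1-j)q}\norm{v},\quad\norm{P_v}\gg e^{(1-\ell)q}\norm{v},\quad\textrm{and}\quad\norm{P_v}\gg e^{(1-j)q}\norm{v}\ \textrm{ if $v\in V_j$}.
\end{equation}
Moreover,
\begin{equation}
\label{leading}
v\in V_j\ \textrm{ and }\ \norm{P_v}\ll e^{(1-j)q}\norm{v}\quad\Longrightarrow\quad\norm{P_v^{[j]}}\asymp e^{(1-j)q}\norm{v},
\end{equation}
since the derivatives of $\varphi_v$ at $x$ of order $<j$ are then $O(e^{-q}\norm{v})$.

Let $S=[-1,1]^k$ and, for $s\in S$, write $x'=x+e^{-q}s$. By Taylor's formula and \eqref{sizes}, we have $e^{(1-|\beta|)q}\partial^\beta\varphi_v(x')=\partial^\beta P_v(s)+O(e^{-q}\norm{P_v})$ for $|\beta|\leq\ell$. Hence
\begin{equation}
\label{move}
\norm{v}_{x',q}\asymp\norm{v}_{x,q}\quad\textrm{and}\quad\norm{v}_{x',q+\tau}\asymp\max_{|\beta|\leq\ell}e^{(1-|\beta|)\tau}|\partial^\beta P_v(s)|.
\end{equation}
In particular,
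\begin{equation}
\label{crude}
e^{-\ell\tau}\norm{v}_{x,q}\ll\norm{v}_{x',q+\tau}\ll e^\tau\norm{v}_{x,q}.
\end{equation}

Let $W\subset\RR^d$ be a subspace of dimension $r\geq1$. It has an orthonormal basis $v_1,\dots,v_r$ such that the $P_{v_i}$ are orthogonal, with norms $\mu_1\geq\dots\geq\mu_r>0$. By the min-max principle and \eqref{sizes},
\begin{equation}
\label{minmax}
\mu_2\ll1,\quad\textrm{and}\quad\mu_i\gg e^{(1-j)q}\ \textrm{ if $\dim(W\cap V_j)\geq i$}.
\end{equation}
For the first estimate, we use the subspace where $\varphi_v(x)=0$. We define
\[
\Theta_W(x,q)=\prod_{i=1}^r\mu_i^{a_i},\quad\textrm{where }a_i=\min\big(1,\max(0,\nu_r-i+1)\big).
\]
Note that $a_1+\dots+a_r=\nu_r$.

\subsection{The average growth of $\Theta_W$}

We need some classical estimates for the measure of sublevel sets.

\begin{Lem}
\label{sublevel}
Let $P$ be a polynomial of degree $\leq j$ with $\norm{P}\asymp1$, where $1\leq j\leq2\ell$. For $0<\rho\leq1$, let $A(\rho)$ be the measure of the part of a fixed bounded set where $|P|\leq\rho$.
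\begin{itemize}
\item[(a)] We have $A(\rho)\ll\rho^{1/j}$. If $j\geq2$ and $\norm{P^{[j]}}/\norm{P}$ is less than a small constant, then $A(\rho)\ll\rho^{1/(j-1)}$.
\item[(b)] If $j=2$ and $P^{[2]}$ has two eigenvalues of absolute value $\gg1$, then $A(\rho)\ll\rho\log(2/\rho)$.
\item[(c)] If $j=3$ and $P^{[3]}=s_1^2s_2$, then $A(\rho)\ll\rho^{1/2}$.
\end{itemize}
\end{Lem}

\begin{proof}
If a function of one variable has $i$-th derivative at least $b$ in absolute value, then its absolute value is $\leq\rho$ on a set of measure $\ll(\rho/b)^{1/i}$. For (a), take a small constant $c_0$ and the largest $i$ with $\norm{P^{[i]}}\geq c_0^{i+1}\norm{P}$. Some directional derivative of $P$ of order $i$ is then $\gg1$ in absolute value on a ball containing our set. Under the additional hypothesis we have $i\leq j-1$. For (b), diagonalize, fix all variables but two and complete the squares. We are left with the area of the set $|\lambda_1u_1^2+\lambda_2u_2^2-b|\leq\rho$ in a bounded disc, which is $\ll\rho\log(2/\rho)$. For (c), we have $\partial_1^2P=2s_2+b$ for some $b$, so $A(\rho)\ll\int(\rho/|2s_2+b|)^{1/2}ds_2\ll\rho^{1/2}$.
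\end{proof}

The next result is the heart of the proof.

\begin{Prop}
\label{growth}
Let $W\subset\RR^d$ be a subspace of dimension $r$ with $0<r<d$. Put $m=d-r$ and
\[
\sigma=\frac{\min(\nu_r,1)}{t_r}=\frac{k(1+\eta)}{\min(m,h)+\eta}.
\]
Then
\[
\int_S\Big(\frac{\Theta_W(x',q+\tau)}{\Theta_W(x,q)}\Big)^{-1/t_r}ds\ll\tau^2e^{-\sigma\tau}.
\]
\end{Prop}

\begin{proof}
Let $\mu'_i$ be the numbers attached to $W$ at $(x',q+\tau)$. Consider the functions of $s$
\[
Y_1=\frac{\mu'_1}{e^\tau\mu_1}\quad\textrm{and, if $r\geq2$,}\quad Y_2=\frac{\mu'_1\mu'_2}{e^\tau\mu_1\mu_2}.
\]
By \eqref{crude}, both are $\gg e^{-3\ell\tau}$. The numbers $\mu_1'$ and $\mu_1'\mu_2'$ are the largest factors by which $\norm{\cdot}_{x',q+\tau}$ dilates lengths and areas in $W$. So \eqref{move} gives, for all $v,v'\in W$ of norm $\ll1$,
\begin{equation}
\label{Y}
Y_1\gg\frac{|P_v(s)|}{\mu_1}\quad\textrm{and}\quad Y_2\gg\frac{\norm{P_v(s)\nabla P_{v'}(s)-P_{v'}(s)\nabla P_v(s)}}{\mu_1\mu_2}.
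\end{equation}
Errors $O(e^{-q})$ on the right-hand sides may be ignored, since $q$ is large in terms of $\tau$.

We say that $Y_i$ \textsl{has exponent} $\alpha$ if $\int_SY_i^{-\alpha}\ll\tau^2$. It then has every smaller positive exponent. As $Y_i\gg e^{-3\ell\tau}$, it suffices that the set where $Y_i\leq\rho$ have measure $\ll\rho^\alpha\log(2/\rho)$ for $0<\rho\leq1$. We distinguish four cases.

\medskip
\noindent\textbf{First case: $m\geq h$.} Here $\Theta_W=\mu_1^{\nu_r}$, so we must show that $Y_1$ has exponent $\sigma$. Put $P=P_{v_1}/\mu_1$. Under (B) we have $\sigma\leq1/\ell$, and Lemma~\ref{sublevel}(a) applies. Under (A) we have $\sigma\leq1$, because $(k-1)\eta\leq1/2$. If $\norm{P^{[2]}}$ is small, we use the second part of (a). Otherwise (b) applies: by (A) and compactness, two eigenvalues of $P^{[2]}$ are $\gg\norm{P^{[2]}}$ in absolute value.

\medskip
\noindent\textbf{Second case: $m<k$.} Put $l=k+1-m$. We have $\dim(W\cap V_1)\geq l$ and $1<\nu_r\leq l$. By \eqref{minmax}, the numbers $\mu_i$ and $\mu_i'$ are $\asymp1$ for $2\leq i\leq l$. So again we must show that $Y_1$ has exponent $\sigma$. We have $\sigma\leq l$, because
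\[
l(m+\eta)-k(1+\eta)=(m-1)(k-m-\eta)\geq0.
\]
If $\mu_1$ exceeds a large constant, the constant term of $P_{v_1}$ dominates and $Y_1\gg1$. Otherwise, take orthonormal vectors $u_1,\dots,u_l$ in $W\cap V_1$. By \eqref{leading}, the linear part of the affine map $s\mapsto(P_{u_1}(s),\dots,P_{u_l}(s))$ has $l$ singular values $\gg1$. The set where $Y_1\leq\rho$ thus has measure $\ll\rho^l$.

\medskip
In the two remaining cases we have $k\leq m<h$ and $\nu_r=1+\zeta$, where $\zeta=(h-m)/(d-h)$ lies in $[1/(2n),1/3]$. Then $\Theta_W=\mu_1\mu_2^\zeta$, and we must prove that
\begin{equation}
\label{goal}
\int_SY_1^{-(1-\zeta)\sigma}\,Y_2^{-\zeta\sigma}\,ds\ll\tau^2.
\end{equation}
Note that $P\nabla Q-Q\nabla P\neq0$ whenever $P$ and $Q$ are linearly independent polynomials. By compactness, one of its coefficients is $\gg1$ when $(P,Q)$ runs through a compact family of independent pairs.

\medskip
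\noindent\textbf{Third case: $m=k$.} Since $\sigma\leq1+\eta$ and $\eta\leq\min(\zeta,1/6)$, we have
\begin{equation}
\label{exps}
(1-\zeta)\sigma<1\quad\textrm{and}\quad\zeta\sigma<1/2.
\end{equation}
By \eqref{sizes} and \eqref{minmax}, $\mu_1\gg1$ and $\mu_2\gg e^{-q}$. Up to $O(e^{-q})$, the polynomial $P_{v_1}/\mu_1$ is therefore an affine function $L$, and $P_{v_2}/\mu_2$ has degree $\leq2$. Fix a small constant $c_1>0$. We claim that there is $v\in W$ with $\norm{v}\ll1$ and $P_v/\mu_2=Q+O(e^{-q})$, where $\deg Q\leq2$, $\norm{Q}\ll1$, and one of the following holds:
\begin{itemize}
\item[(i)] $\norm{Q^{[2]}}\leq c_1$, and $L,Q$ are orthonormal up to $O(e^{-q})$;
\item[(ii)] the restriction of $Q^{[2]}$ to each linear hyperplane has norm $\gg1$.
\end{itemize}
If $\norm{P_{v_2}^{[2]}}\leq c_1\mu_2$, or if (A) holds, we take $v=v_2$. Otherwise (B) holds and $\mu_2\asymp e^{-q}$. Let $W'$ be the span of $v_2,\dots,v_r$. Then $W'\cap V_2$ has dimension at least $\binom{k+2}2-k-1=\binom{k+1}2$. By \eqref{leading}, the map $v\mapsto P_v^{[2]}/\mu_2$ sends it isomorphically onto the space of quadratic forms, with bounded inverse. We choose $v$ so that $Q^{[2]}=\norm{s}^2$. This proves the claim.

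Put $R=L\nabla Q-Q\nabla L$. By \eqref{Y}, we have $Y_1\gg|L(s)|$ and $Y_2\gg\norm{R(s)}$. Some component of $R$ has norm $\gg1$ and degree $\leq2$. By Lemma~\ref{sublevel}(a) and \eqref{exps}, for any constant $c_2>0$ the region $|L|\geq c_2$ contributes $O(1)$ to \eqref{goal}.

Suppose that $c_2$ is small and that $|L|<c_2$ somewhere on $S$. Then $\norm{\nabla L}\asymp1$, with constants independent of $c_1$ and $c_2$. After a rotation and a bounded translation, we may write $s=(s_1,\tilde s)$ and $L=\lambda s_1$ with $\lambda\asymp1$. The polynomial $Q(0,\tilde s)$ has norm $\gg1$. This is clear in case (ii). In case (i) it holds if $c_1$ is small enough, because the affine part of $Q$ stays away from the multiples of $L$. The first component of $R$ is
\[
\lambda\big(bs_1^2-Q(0,\tilde s)\big),
\]
where $b$ is the coefficient of $s_1^2$ in $Q$. If $c_2$ is small enough and $|\lambda s_1|<c_2$, this has norm $\gg1$ as a polynomial in $\tilde s$. Integrating first in $\tilde s$ and then in $s_1$, we see from \eqref{exps} that the region $|L|<c_2$ also contributes $O(1)$.

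\medskip
\noindent\textbf{Fourth case: $k<m<h$.} This occurs only under (B). Put $j'=\min(m+1,D)$. Then $\dim(W\cap V_{j'})\geq2$. By \eqref{sizes} and \eqref{minmax}, the orthonormal polynomials $P_{v_1}/\mu_1$ and $P_{v_2}/\mu_2$ have degree $\leq j'$ up to $O(e^{-q})$. As $2j'-1\leq3m$, Lemma~\ref{sublevel}(a) shows that $Y_2$ has exponent $1/(3m)$.

We claim that $Y_1$ has an exponent $\alpha$ with $m\alpha\geq k+1/3$. Let $j$ be the least integer with $\binom{j+k}k>m$, so that $2\leq j\leq D$. Then $\mu_1\gg e^{(1-j)q}$, and $P_{v_1}/\mu_1$ has degree $\leq j$ up to $O(e^{-q})$. Hence $Y_1$ has exponent $1/j$. We have $m/j\geq\binom{j-1+k}k/j$, and the right-hand side increases with $j$. Checking $j=2,3,4$, we find that $m/j\geq k+1/3$ unless
\[
j=2\ \textrm{ and }\ m\leq2k,\qquad\textrm{or}\qquad(j,k,m)=(3,2,6).
\]
In these two situations it is enough to obtain the exponent $1/(j-1)$. If $\mu_1e^{(j-1)q}$ exceeds a large constant, this follows from the second part of Lemma~\ref{sublevel}(a). Otherwise, \eqref{leading} gives $\norm{P_v^{[j]}}\asymp\mu_1\norm{v}$ on $W\cap V_j$. For $j=2$, this space has dimension at least $\binom{k+2}2-2k\geq2$. Each plane of quadratic forms contains a form of rank $\geq2$, so by compactness we can apply (b) to some $P_v/\mu_1$. For $j=3$, the space has dimension at least $4$, so all binary cubic forms occur as $P_v^{[3]}/\mu_1$ and we can apply (c). This proves the claim.

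Finally, $d\geq25k^2h$ gives $3k\zeta\leq1/(6k+2)$ and $\eta\leq1/(6k+1)$. Since $\sigma\leq k(1+\eta)/m$, we get
\[
\frac{(1-\zeta)\sigma}{\alpha}+3m\zeta\sigma\leq(1+\eta)\Big(\frac{3k}{3k+1}+3k\zeta\Big)\leq1.
\]
Thus \eqref{goal} follows from H\"older's inequality.
\end{proof}

\subsection{A second parameter}

We now relate $\Theta_W$ to covolumes. For $p\in\ZZ$, consider the Euclidean norm
\begin{equation}
\label{norm}
v\longmapsto e^{-q/(w+1)-p/(d-h)}\big(\norm{v}^2+e^{2p}\norm{v}_{x,q}^2\big)^{1/2}.
\end{equation}
For a rational subspace $W$ of dimension $r$, let $\Delta_W(x,q,p)$ be the covolume of $W\cap\ZZ^d$ for this norm, with $\Delta_{\{0\}}=1$. If $H(W)\geq1$ is its covolume for $\norm{\cdot}$, then
\[
\Delta_W(x,q,p)\asymp e^{-rq/(w+1)}H(W)G_W(x,q,p),\quad\textrm{where}\quad G_W(x,q,p)=e^{-\nu_rp}\prod_{i=1}^r\max(1,e^p\mu_i).
\]
As a function of a real variable $p$, $\log G_W$ is convex and piecewise linear. Its non-zero slopes are among the numbers $i-\nu_r$, and have absolute value at least $1/(2d)$ because $2h\in\ZZ$. Since $\max(1,e^p\mu_i)\geq(e^p\mu_i)^{a_i}$, with equality for all $i$ when $e^{-p}=\mu_{\lceil\nu_r\rceil}$, we have
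\begin{equation}
\label{min}
\min_{p\in\RR}G_W(x,q,p)=\Theta_W(x,q).
\end{equation}
For $W=\RR^d$ we have $\mu_1\geq e^q$, $\mu_{k+1}\gg1$ and $1\leq\nu_d\leq k+1$. So there is a constant $c_3\in(0,1]$ such that
\begin{equation}
\label{full}
\Delta_{\RR^d}(x,q,p)\geq c_3\quad\textrm{for all $p$}.
\end{equation}

\begin{Prop}
\label{contraction}
Let $W$ be a rational subspace of dimension $r$ with $0<r<d$. For each $p\in\ZZ$ there is $p'\in\ZZ$ with $|p'-p|\ll\tau$ such that
\[
\int_S\Delta_W(x',q+\tau,p)^{-1/t_r}ds\ll\tau^2e^{-c\tau}\Delta_W(x,q,p')^{-1/t_r}.
\]
\end{Prop}

\begin{proof}
We have $\sigma-r/((w+1)t_r)=c$. By Proposition~\ref{growth}, it suffices to find $p'$ such that, for all $s\in S$,
\begin{equation}
\label{compare}
G_W(x',q+\tau,p)\gg\frac{\Theta_W(x',q+\tau)}{\Theta_W(x,q)}\,G_W(x,q,p').
\end{equation}
Put $C=2d^2(\ell+1)$. If the minimum in \eqref{min} is attained within distance $C\tau$ of $p$, take for $p'$ an integer nearest to such a point. Then \eqref{compare} follows from \eqref{min}. Otherwise, move from $p$ by $\lfloor C\tau\rfloor$ towards the minimum. This gives $p'$ with $G_W(x,q,p')\ll e^{-d(\ell+1)\tau}G_W(x,q,p)$. By \eqref{crude}, the left-hand side of \eqref{compare} is $\gg e^{-d\ell\tau}G_W(x,q,p)$ and the quotient on the right is $\ll e^{d\tau}$. So \eqref{compare} holds again.
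\end{proof}

\section{Proof of Theorem \ref{upper}}
\label{sec upper}

Fix $\tau\geq2$ with $e^\tau\in\ZZ$, and a number $\ee\in(0,1)$ to be chosen in terms of $\tau$. For a rational subspace $W$ of dimension $r$ with $0<r<d$, put
\[
\Phi_W=\big(\ee^{r(d-r)}/\Delta_W\big)^{1/t_r},\quad\Phi=\max_W\Phi_W,\quad F(x,q)=\sum_{p\in\ZZ}e^{-|p|/\tau}\Phi(x,q,p).
\]
By \eqref{sizes} and \eqref{min}, the maximum exists and is bounded in $p$, so the series converges. By \eqref{move}, we have $F(x',q)\asymp F(x,q)$ for $s\in S$. Here and below, the implicit constants depend neither on $\tau$ nor on $\ee$.

\begin{Lem}
\label{divergence}
If $g(x)\in\Sing(w)$, then $F(x,q)$ tends to infinity with $q$.
\end{Lem}

\begin{proof}
Let $\rho>0$ and $X=\rho e^{q/(w+1)}$. For large $q$ there is a non-zero integer point $v$ with $\norm{v}\leq X$ and $|\varphi_v(x)|\leq\rho^{w+1}X^{-w}=e^{-q}X$. Its norm \eqref{norm} for $p=0$ is $\ll\rho$. Hence $\Phi(x,q,0)\to\infty$.
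\end{proof}

\begin{Lem}
\label{drift}
If $\ee$ is small enough, there is $B=B(\tau)\geq1$ such that
\[
\int_SF(x',q+\tau)\,ds\ll\tau^2e^{-c\tau}F(x,q)+B.
\]
\end{Lem}

\begin{proof}
By \eqref{crude}, there is $\Omega=\Omega(\tau)\geq1$, independent of $\ee$, such that
\[
\Omega^{-1}\leq\Phi_W(x',q+\tau,p)/\Phi_W(x,q,p)\leq\Omega
\]
for all $W$, $p$ and $s$. Fix $p$. If $\Phi(x,q,p)<1$, then $\Phi(x',q+\tau,p)\leq\Omega$ on $S$.

Suppose now that $\Phi\geq1$, where all functions are evaluated at $(x,q,p)$. We claim that, in each dimension $r$, at most one $W$ satisfies $\Phi_W\geq\Omega^{-2}\Phi$. Assume that $W\neq W'$ both do. Their intersection and their sum have dimensions $r-j$ and $r+j$ with $j\geq1$, and
\[
\Delta_{W\cap W'}\,\Delta_{W+W'}\leq\Delta_W\,\Delta_{W'}\leq\ee^{2r(d-r)}\Omega^{4t_r}\Phi^{-2t_r}.
\]
The first inequality holds for every lattice in a Euclidean space \cite[Lemma~5.6]{EMM}. On the other hand, each rational subspace $Z$ of dimension $i$ satisfies $\Delta_Z\geq c_3\ee^{i(d-i)}\Phi^{-t_i}$. This follows from the definition of $\Phi$ if $0<i<d$, from \eqref{full} if $i=d$, and is trivial if $i=0$. Since $t_{r-j}+t_{r+j}\leq2t_r$ and $\Phi\geq1$, we obtain $c_3^2\ee^{-2j^2}\leq\Omega^{4t_r}$. This is false for $\ee$ small enough, which proves the claim.

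For each $s\in S$, the maximum defining $\Phi(x',q+\tau,p)$ is attained at one of these at most $d-1$ subspaces. By Proposition~\ref{contraction}, there is thus a constant $C$ such that, in all cases,
\[
\int_S\Phi(x',q+\tau,p)\,ds\ll\Omega+\tau^2e^{-c\tau}\max_{|p'-p|\leq C\tau}\Phi(x,q,p').
\]
Summing with the weights $e^{-|p|/\tau}$ would cost one more factor $\tau$, because each $p'$ serves $O(\tau)$ values of $p$. This factor is absorbed as follows. The proof of Proposition~\ref{growth} uses the logarithm in Lemma~\ref{sublevel}(b) only where there is room to spare: in the first case under (A), where $\sigma<1$ because $(k-1)\eta<1/2$, and in the fourth case with $j=2$, where the exponent $\alpha=(k+1/3)/m<1$ suffices. For an exponent less than $1$, the estimate (b) gives a bounded integral. Every other sublevel estimate has no logarithm and gives an integral $\ll\tau$. Hence Propositions~\ref{growth} and~\ref{contraction}, and the last inequality, hold with $\tau$ in place of $\tau^2$.

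Now multiply that inequality by $e^{-|p|/\tau}$ and sum over $p$. As $e^{-|p|/\tau}\leq e^Ce^{-|p'|/\tau}$ for $|p'-p|\leq C\tau$, the lemma follows with $B=\Omega\sum_pe^{-|p|/\tau}$.
\end{proof}

We now let $q$ run through the multiples of $\tau$. For large $q_0$, let $E$ be the set of $x\in K$ such that $F(x,q)\geq Be^{c\tau}$ for all $q\geq q_0$. By Lemma~\ref{divergence}, countably many such sets cover $K\cap g^{-1}(\Sing(w))$.

Let $\mathcal{D}_q$ be the set of cubes of the grid $e^{-q}\ZZ^k$ which meet $E$. These grids are nested, since $e^\tau$ is an integer. In each $J\in\mathcal{D}_q$ choose a point $x_J\in E$, and put
\[
\Sigma_q=e^{-kq}\sum_{J\in\mathcal{D}_q}F(x_J,q).
\]
The function $F(\cdot,q+\tau)$ varies by a bounded factor on each cube of $\mathcal{D}_{q+\tau}$. So Lemma~\ref{drift} gives, for $q\geq q_0$,
\[
\Sigma_{q+\tau}\ll\sum_{J\in\mathcal{D}_q}\int_JF(x,q+\tau)\,dx\ll e^{-kq}\sum_{J\in\mathcal{D}_q}\big(\tau^2e^{-c\tau}F(x_J,q)+B\big)\ll\tau^2e^{-c\tau}\Sigma_q.
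\]
The set $\mathcal{D}_q$ has at most $e^{kq}\Sigma_q$ elements. By iteration, we find
\[
\overline{\dim}_BE\leq k-c+O\Big(\frac{\log\tau}{\tau}\Big).
\]
The packing dimension of $K\cap g^{-1}(\Sing(w))$ satisfies the same bound for each $\tau$, so it is at most $k-c=kn/(w+1)$. Since $U$ is a countable union of compact sets and $g$ is locally bi-Lipschitz, this proves Theorem~\ref{upper}.

To deduce Theorem~\ref{main}, note that the second set in its statement is contained in the first, and apply Theorem~\ref{lower} with exponents decreasing to $w$.\hfill$\square$

\section{Final remarks and open questions}
\label{sec final}

Our results say nothing about curves. In Section~\ref{sec lower}, the hypothesis $k\geq2$ is what allows us to return from a hyperplane section to a rational point. Totally irrational singular points exist on the parabola \cite{Roy} and on the curves $(x,f(x))$ with $f\in\QQ[x]$ of degree at least $3$ \cite{Moshchevitin}. What is their packing dimension?

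We have not determined any Hausdorff dimension. The construction of Section~\ref{sec lower} produces many points only at a sparse sequence of scales, and we expect the Hausdorff dimension in Theorem~\ref{main} to be strictly smaller than the packing dimension.

The lower bound in Corollary~\ref{veronese} holds for all $k\geq2$ and $D\geq2$, by Theorem~\ref{lower}. We made no attempt to optimize the constant in (B). Does equality hold in every degree?

Finally, what is the largest range of $w$ in which the formula $kn/(w+1)$ is valid? It would also be interesting to compute the corresponding dimensions for the uniform exponent of simultaneous approximation, and for the exponent of \cite{Poels}.

\end{document}
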